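\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tw}{tw}

\title{The least translation length in $Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 4$ we find the exact minimum of the translation lengths of
infinite order elements of $Out(F_n)$, with respect to the Nielsen generators.
It is asymptotic to $4/(3n^2)$ and is attained by a root of a partial
conjugation.
\end{abstract}

\section{Introduction}

Let $X=\{x_1,\dots,x_n\}$ be a basis of the free group $F_n$. Give $Out(F_n)$
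the word length $\|\cdot\|$ defined by the transpositions of $X$, the
inversions $x_i\mapsto x_i^{-1}$ and the transvections $x_i\mapsto x_ix_j$. The
\emph{translation length} of $\phi\in Out(F_n)$ is
\[ \tau(\phi)=\lim_{k\to\infty}\frac{\|\phi^k\|}{k}\,. \]
Write $\varepsilon_n$ for the infimum of $\tau$ over the elements of infinite
order.

Alibegovi\'c \cite{ali} proved that $\varepsilon_n>0$, following work of Farb,
Lubotzky and Minsky on mapping class groups \cite{flm}. Her theorem has since
been extended to abelian subgroups \cite{wig,but} and to free-by-finite groups
\cite{ps}. Her proof passes to a unipotent power of $\phi$, and so loses a
factor as large as the maximal order of a torsion element of
$GL_n(\mathbb{Z})$, which is $\exp((1+o(1))\sqrt{n\log n})$ \cite{ln}. We know
of no earlier polynomial bound for $1/\varepsilon_n$.

Let $R_n$ be the maximum of $\lcm(p,q)$ over all positive integers $p,q$ with
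\begin{equation}\label{adm}
(p-a)+(q-b)=n-1
\end{equation}
for some positive divisors $a<p$ of $p$ and $b<q$ of $q$.

\begin{thm}\label{main}
Let $n\geq4$. Every $\phi\in Out(F_n)$ of infinite order satisfies
$\tau(\phi)\geq 1/R_n$, and equality holds for some $\phi$. Thus
$\varepsilon_n=1/R_n$.
\end{thm}

The first values show that $\varepsilon_n$ is not monotone:
\[
\begin{array}{c|cccccccccc}
n&4&5&6&7&8&9&10&11&12&13\\ \hline
1/\varepsilon_n&6&12&12&24&30&40&42&72&90&84
\end{array}
\]
The theorem and its proof are unchanged if we add all left and right
transvections and all signed permutations to the generating set. It is easy to
see that $\varepsilon_2=1$. We do not determine $\varepsilon_3$; we only show
that it lies between $1/4$ and $1/2$.

Small translation lengths come from twisting by a small fraction of a loop.
The difficulty is that a finite order automorphism can rotate a loop through
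$1/p$ of a turn with $p$ superpolynomial in $n$. We show that a full twist
about such a loop is correspondingly expensive (Lemma~\ref{nonprim}).

\begin{cor}\label{asym}
If $n\geq4$ and $\phi\in Out(F_n)$ has infinite order, then
$\|\phi^k\|\geq 4k/(3(n-1)^2)$ for all $k\geq1$. Moreover
$\lim_{n\to\infty} n^2\varepsilon_n=4/3$.
\end{cor}

Suppose $F_n=A*\langle c\rangle*B$ with $A$, $B$ and $c$ nontrivial. The
associated \emph{partial conjugation} is the identity on $A*\langle c\rangle$
and conjugates $B$ by $c$.

\begin{cor}\label{roots}
For $n\geq4$, the largest degree of a root of a partial conjugation in
$Out(F_n)$ is $R_n$.
\end{cor}

Our twisting function is a variant of the relative twisting number of Clay and
Pettet \cite{cp}. Qing and Rafi \cite{qr} showed that this number bounds word
length from below, and that twisting about long loops is slower. The extremal
elements are modelled on the roots of Dehn twists and of transvections found by
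Margalit and Schleimer \cite{ms}, and on the roots of separating Dehn twists
studied by Rajeevsarathy \cite{raj}. The proof of Lemma~\ref{nonprim} uses
Dunwoody's tracks \cite{dun} to bound a number of triangles from below, in the
spirit of Lazarovich \cite{laz}.

\section{Translation lengths}

Throughout, $n\geq4$, $F=F_n$ and $N=n-1$. Recall that $\tau$ is invariant
under conjugation, that $\tau(\phi)\leq\|\phi\|$, and that
$\tau(\phi^k)=|k|\,\tau(\phi)$.

We regard bases of $F$ up to reordering and inverting their elements. A
\emph{Nielsen move} on a basis $\mathcal{B}$ replaces a letter
$x\in\mathcal{B}^{\pm1}$ by $xy$, where the \emph{multiplier}
$y\in\mathcal{B}^{\pm1}$ differs from $x^{\pm1}$. If $\Psi\in Aut(F)$
represents $\psi$, then at most $\|\psi\|$ Nielsen moves lead from $X$ to a
conjugate of $\Psi(X)$.

\begin{defn}
Let $c\in F$ be nontrivial, with fixed points $c^{\pm}\in\partial F$, and let
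$\xi,\eta\in\partial F\setminus\{c^\pm\}$. In the Cayley tree of a basis
$\mathcal{B}$, let $\pi_{\mathcal B}(\xi)\in F$ be the projection of $\xi$ to
the axis of $c$. Define $\tw_{\mathcal B}(\xi,\eta)$ to be the signed distance
from $\pi_{\mathcal B}(\xi)$ to $\pi_{\mathcal B}(\eta)$ along this axis,
divided by the distance through which $c$ translates it.

The \emph{cost} $D(c)\geq1$ is the least length of a sequence of Nielsen moves
along which, for some $\xi$ and $\eta$, the value of $\tw(\xi,\eta)$ passes
from an integer $k$ to $k+1$. If there is no such sequence, $D(c)=\infty$.
\end{defn}

Conjugating $\mathcal B$ does not change $\tw_{\mathcal B}$, and
$\tw_{\mathcal B}(\xi,c\eta)=\tw_{\mathcal B}(\xi,\eta)+1$.

\begin{lem}\label{move}
Let $\mathcal B'$ be obtained from $\mathcal B$ by a Nielsen move with
multiplier $y$. Then $\pi_{\mathcal B'}(\xi)$ is $\pi_{\mathcal B}(\xi)$ or
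$\pi_{\mathcal B}(\xi)y$. Moreover $\tw_{\mathcal B}(\xi,\eta)$ and
$\tw_{\mathcal B'}(\xi,\eta)$ lie in a common interval $[k,k+1]$ with
$k\in\mathbb Z$.
\end{lem}

\begin{proof}
Let the move replace $x$ by $xy$. In the Cayley tree of $\mathcal B$, replace
each path $gx^{-1},g,gy$ by a tripod with these three endpoints and a new
centre $m_g$. Call the resulting tree $S$. Collapsing the edges $[m_g,g]$ gives
the tree of $\mathcal B$, and collapsing the edges $[m_g,gy]$ gives the tree of
$\mathcal B'$. The projection $\pi_S(\xi)$ is the median of $c^-,c^+,\xi$, and
collapses preserve medians. This proves the first claim. For the second, choose
$k$ so that $\pi_S(\eta)$ lies between $c^k\pi_S(\xi)$ and $c^{k+1}\pi_S(\xi)$.
Both collapses preserve this relation.
\end{proof}

For $\phi\in Out(F)$, let $M=F\rtimes_\phi\mathbb Z$ be its mapping torus. We
call the projection $h\colon M\to\mathbb Z$ the \emph{height}. Conjugation
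induces an action of $M$ on $\partial F$.

\begin{lem}\label{twist}
Suppose that $\sigma,\sigma'\in M$ have height $H>0$ and commute with $c$, and
that $\sigma'=c^d\sigma$ with $d\neq0$. If each of $\sigma,\sigma'$ preserves a
nonempty compact subset of $\partial F\setminus\{c^\pm\}$, then
\[ \tau(\phi)\geq |d|\,D(c)/H\,. \]
\end{lem}

\begin{proof}
Choose $\xi$ and $\eta$ in the sets preserved by $\sigma$ and $\sigma'$
respectively. The function $\tw_X$ is locally constant, so it is bounded on the
product of these sets. Hence
\[
\tw_{\sigma^{-i}X\sigma^i}(\xi,\eta)=\tw_X(\sigma^i\xi,\sigma^i\eta)
=\tw_X(\sigma^i\xi,(\sigma')^i\eta)-di=-di+O(1)\,.
\]
By Lemma~\ref{move}, along a sequence of Nielsen moves $\tw(\xi,\eta)$ cannot
jump over an integer. Cutting the sequence at the first visits to successive
integers, we get $\|\phi^{Hi}\|\geq(|d|\,i-O(1))D(c)$.
\end{proof}

Next we construct the extremal elements.

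\begin{lem}\label{partial}
Every partial conjugation $\Delta$ satisfies $\tau(\Delta)\leq1$.
\end{lem}

\begin{proof}
Exchanging $A$ and $B$ inverts the outer class of $\Delta$, so we may assume
that $r=\rank B\geq2$. For a basis $\mathcal E$ of $B$ and
$x\in\mathcal E^{\pm1}$, let $\nu(\mathcal E,x)$ send $x$ to $cx$ and fix $A$,
$c$ and the other elements of $\mathcal E$. Call these automorphisms
\emph{elementary}. Each commutes with $\Delta$ and is conjugate to one of our
generators. For fixed $\mathcal E$ they commute with each other, and direct
calculation gives
\[
\Delta=\prod_{x\in\mathcal E^{\pm1}}\nu(\mathcal E,x)\,,\qquad
\Delta=\nu(\mathcal E,x)\,\nu(x\mathcal Ex^{-1},x^{-1})\,.
\]
Thus $\Delta\nu^{-1}$ is elementary whenever $\nu$ is. It also follows that
every elementary automorphism is a product of $2r-1\geq3$ commuting elementary
ones. Substituting repeatedly in the first identity, we find arbitrarily large
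$l$ and elementary $\nu_1,\dots,\nu_l$ such that
$\Delta^i=\nu_1^i\cdots\nu_l^i$ for all $i$. Then
\[ \Delta^{(l-1)i}=(\Delta\nu_l^{-1})^i\cdots(\Delta\nu_1^{-1})^i \]
has word length at most $li+O(1)$ as $i\to\infty$. So
$\tau(\Delta)\leq l/(l-1)$.
\end{proof}

\begin{ex}\label{example}
Let $p,q,a,b$ satisfy \eqref{adm}, and put $L=\lcm(p,q)$. Form a graph
$\Gamma_1$ from the circle $\mathbb R/\mathbb Z$ and extra vertices indexed by
$\mathbb Z/a$, by joining each of the $p$ points $i/p$ to the vertex
$i \bmod a$. It has rank $p-a+1$, and the rotation of the circle through $1/p$
extends to it. Form $\Gamma_2$ in the same way from $q$ and $b$. Join the two
circles by the annulus $\mathbb R/\mathbb Z\times[0,1]$. The resulting space
has fundamental group $A*\langle c\rangle*B$, free of rank $n$.

Choose integers $u,v$ with $v/q-u/p=1/L$. Rotate $\Gamma_1$ through $u/p$ and
$\Gamma_2$ through $v/q$, and map the annulus by
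$(\theta,y)\mapsto(\theta+u/p+y/L,\,y)$. The $L$th power of this homeomorphism
is a Dehn twist in the annulus, which induces a partial conjugation. So we have
an infinite order element $\phi\in Out(F)$ with $\tau(\phi)\leq1/L$.
\end{ex}

For the lower bound we need the following results. The first is due to Karrass,
Pietrowski and Solitar \cite{kps}, and the second is a case of its relative
version, due to Hensel and Kielak \cite{hk}. The third comes from \cite{bh};
see \cite[Theorem 2.2]{mut}. We identify a nonabelian free group with its group
of inner automorphisms.

\begin{thm}\label{cited}
Let $V$ be free of finite rank at least $2$, and let $G\leq Aut(V)$ contain $V$
with finite index.
\begin{enumerate}
\item $G$ acts on a simplicial tree $S$ on which $V$ acts freely and minimally.
\item Suppose that $c\in V$ is primitive and that $G$ preserves the conjugacy
class of $\langle c\rangle$. Then $G$ acts cocompactly on a simplicial tree
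with finite edge stabilizers, so that the normalizer of $\langle c\rangle$ is
the stabilizer of a vertex and all vertices in other orbits have finite
stabilizers.
\item If $\psi\in Out(V)$ grows polynomially, then $V\rtimes_\psi\mathbb Z$
acts on a nontrivial simplicial tree on which $V$ acts minimally with trivial
edge stabilizers.
\end{enumerate}
\end{thm}

In the next two lemmas $V$ is a free factor of $F$, the group $G$ and the tree
$S$ are as in Theorem~\ref{cited}, and $t\in G$ has infinite order. The axis of
$t$ in $S$ is the axis of an element $c\in V$ which is not a proper power, and
$t$ commutes with $c$. The ratio of the distances through which $t$ and $c$
translate this axis is rational. Let $p$ be its denominator. We say that $t$
\emph{rotates $c$ with order $p$}. Note that $p$ divides the order of $t$ in
$G/V$.

\begin{lem}\label{nonprim}
Suppose that $c$ is not primitive in $V$. Let $r\geq2$ be the rank of the
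smallest free factor $W$ of $V$ containing $c$. Then $p\leq(r-1)D(c)$, except
possibly when $r=2$ and $p\in\{4,6\}$. In that case $p\leq2D(c)$.
\end{lem}

\begin{proof}
Note that $W$ is also the smallest free factor of $F$ containing $c$. We may
assume that $m=D(c)$ is finite. Take a sequence of moves realizing it, with
multipliers $y_1,\dots,y_m$. At the start $\pi(\eta)=c^k\pi(\xi)$, and at the
end $\pi(\eta)=c^{k+1}\pi(\xi)$. By Lemma~\ref{move}, after conjugating all the
bases we have
\begin{equation}\label{polygon}
c=u_1\cdots u_m\,v_m^{-1}\cdots v_1^{-1},\qquad u_i,v_i\in\{1,y_i\}\,.
\end{equation}
We deduce two inequalities.

\smallskip
\emph{First, $m\geq r+1$.} Let $l$ be the last index with $u_l\neq v_l$. The
later terms of \eqref{polygon} cancel. Think of a basis as a list of $n$
entries, and mark the positions which supply the multipliers
$y_1,\dots,y_{l-1}$. During the first $l-1$ moves, the entries in the marked
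positions generate a fixed free factor $W'$ of rank at most $l-1$. We have
$c\in W'y_l^{\pm1}W'$. If the position of $y_l$ were unmarked, $c$ would be
primitive. So $c\in W'$ and $r\leq l-1$.

\smallskip
\emph{Second, $p\leq9m$.} We may assume $p\geq3$. Replace $t$ by an element of
$\langle c,t\rangle$ which translates the axis $1/p$ times as far as $c$ does.
It normalizes $W$, so it preserves the minimal subtree $S_W$ and induces an
automorphism $f$ of the graph $\Gamma=S_W/W$. Attach loops to $\Gamma$ for a
basis of a complement of $W$ in $F$. The universal cover is an $F$-tree
$\hat S\supseteq S_W$, in which distinct translates of $S_W$ are disjoint.

Call an edge of $\Gamma$, and each of its lifts to $\hat S$, \emph{moving} if
$f^2$ does not fix it as an oriented edge. The axis of $c$ contains a moving
edge. Otherwise $t^2$ would agree on the axis with an element of $W$, hence
with a power of $c$, and $p\leq2$. Let $\mu\geq1$ be the number of moving edges
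in one period of $t$ on the axis. For each moving edge $e$ of the oriented
axis, let $w_e$ be the segment with first edge $e$ and last edge $te$. These
are exactly the segments of the axis which begin and end with moving edges and
contain $\mu+1$ of them. They form $p\mu$ orbits under $\langle c\rangle$.

We claim that if $g\in F$ takes $w_e$ into the axis, then
$g\in\langle c\rangle$. Indeed $g\in W$, and $gw_e=w_{e'}$ for some $e'$. If
$g$ reverses the direction, then in $\Gamma$ we have $e=\overline{f(e')}$ and
$f(e)=\overline{e'}$, so $f^2(e)=e$. This is false. Therefore $ge=e'$ and
$gte=tge$. The commutator $t^{-1}g^{-1}tg\in W$ fixes $e$, so it is trivial.
Hence $g$ preserves the axis, which proves the claim. In particular the
segments $w_e$ represent $p\mu$ distinct $F$-orbits of unoriented segments.

Now start with the rose on the first basis of our sequence. We may add an edge
representing the product of two existing oriented edges, together with a
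triangle recording this relation, without changing the fundamental group. Do
this once for each Nielsen move, and at most $2m-1$ more times to form the
product \eqref{polygon}. We get a complex $Q$ with $\pi_1Q=F$, with at most
$3m-1$ triangles, and with an edge representing $c$. Fix a vertex $o$ on the
axis of $c$, and send each vertex $g\in F$ of $\tilde Q$ to $go\in\hat S$.
Each edge of $\tilde Q$ then determines a segment, and each triangle a tripod.

Call the orbit $Fw_e$ \emph{cut} if one of its members lies in a side of one of
these tripods and has the centre in its interior, or lies in the axis of $c$
and has $o$ in its interior. In a given side, such a segment is determined by
the number of its moving edges which precede the centre, so there are at most
$\mu$ of them. The same holds at $o$. Thus at most $3\mu(3m-1)+\mu<9m\mu$
orbits are cut.

If $p>9m$, some orbit $Fw_e$ is not cut. On each edge of $\tilde Q$, mark one
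point for each member of $Fw_e$ contained in the corresponding segment, in the
order in which they occur. A member lying in a side of a tripod lies in one
leg, and so in exactly two sides. Join the two marked points by an arc in the
triangle. These arcs can be drawn disjointly and equivariantly, and they form a
system of tracks in the simply connected complex $\tilde Q$. Each track is
labelled by a single segment of $\hat S$, so it is two-sided and has trivial
stabilizer. Hence $F$ acts on the dual tree without inversions and with trivial
edge stabilizers. By the claim, exactly one member of $Fw_e$ lies in $[o,co]$.
So $c$ moves a vertex of the dual tree to an adjacent vertex. It is then the
stable letter of a loop with trivial edge group in the quotient graph of
groups, and so it is primitive. This contradiction shows that $p\leq9m$.

\smallskip
The second inequality proves the lemma for $r\geq10$. For smaller $r$, note
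that a power of $t$ lies in $\langle c\rangle$, so $t$ has finite order $k$ in
$Out(W)$. The element $t^k$ acts on $S_W$ as an element of $W$, necessarily a
power of $c$, so $p$ divides $k$. Finite subgroups of $Out(W)$ embed in
$GL_r(\mathbb Z)$. For $r=3,\dots,9$ the largest finite orders of elements of
$GL_r(\mathbb Z)$ are $6,12,12,30,30,60,60$ (see \cite{ln}). In each case
$p\leq r^2-1\leq(r-1)m$. For $r=2$ we have $p\in\{1,2,3,4,6\}$ and $m\geq3$.
\end{proof}

\begin{lem}\label{prim}
Suppose that $c$ is primitive in $V$ and that $G/V$ is cyclic. Put
$r=\rank V$. Then $r-1\geq p/2$. If $r-1<p$, then one of the following holds.
\begin{enumerate}
\item[(a)] $G=C*\Lambda$, where $\Lambda$ is finite and nontrivial, $C$ is
infinite cyclic, $t\in C$ and $C\cap V=\langle c\rangle$.
\item[(b)] $r=p$ is odd, $G/V$ has order $2p$, and $t$ has order $p$ in $G/V$.
\end{enumerate}
\end{lem}

\begin{proof}
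Let $G_1=\langle V,t\rangle$. The normalizer of $\langle c\rangle$ in $G_1$ is
the abelian group $C=\langle c,t\rangle$. Its torsion subgroup $E$ is the
kernel of its action on the axis, so $[G_1:V]=[C:\langle c\rangle]=p|E|$.

Let $\Sigma$ be a $G_1$-tree as in Theorem~\ref{cited}(2), taken minimal and
without inversions. Since $G_1=VC$, the graph of groups $\Sigma/V$ has one
vertex with group $\langle c\rangle$. Its other vertices have trivial group and
valence at least $2$. Hence $r-1$ is at least half the valence of the first
vertex. A $C$-orbit of edges with stabilizer $E'\leq E$ contributes $p[E:E']$
to this valence. So $r-1\geq p/2$.

Suppose $r-1<p$. Then there is just one such orbit and $E'=E$, so
$G_1=C*_E\Lambda$ for a finitely generated virtually free group $\Lambda$.
Euler characteristics give
\[ r-1=-p|E|\,\chi(G_1)=p-p|E|\,\chi(\Lambda)\,. \]
Thus $\chi(\Lambda)>0$. So $\Lambda$ is finite, and it embeds in the cyclic
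group $G_1/V$. Now $E$ is central in $G_1\leq Aut(V)$, and hence trivial. We
conclude that $G_1=C*\Lambda$ with $C=\langle t_0\rangle$ infinite cyclic, that
$G_1/V$ has order $p$, and that $r-1=p-p/|\Lambda|$. If $G=G_1$ we have (a).

Otherwise take $g\in G\setminus G_1$. Up to an inner automorphism, every
automorphism of $C*\Lambda$ preserves $\Lambda$ and sends $t_0$ to
$t_0^{\pm1}\alpha$ for some $\alpha\in\Lambda$. Change $g$ within its coset so
that conjugation by $g$ has this form. It is trivial on $G_1/V$, so it fixes
$\Lambda$ pointwise, and $t_0^{\pm1}\alpha\equiv t_0$ modulo $V$. The plus sign
would give $\alpha=1$, and then $g$ would centralize $V$ and be trivial. So
$gt_0g^{-1}=t_0^{-1}\alpha$, where $\alpha$ is determined by
$\alpha\equiv t_0^2$. This determines $g$, so $[G:G_1]=2$. Also $g^2$ acts on
$G_1$ as $\alpha^{-1}$ does, so $g^2=\alpha^{-1}$. Therefore $gt_0$ gives an
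involution of the cyclic group $G/V$ outside its subgroup of order $p$, and $p$
is odd. Finally $\alpha\equiv t_0^2$ now generates $G_1/V$, so $|\Lambda|=p$
and $r=p$. This is (b).
\end{proof}

\begin{lem}\label{arith}
$R_n\geq\max\{\lfloor N^2/2\rfloor,\,3N-3\}$.
\end{lem}

\begin{proof}
In \eqref{adm} take $a=p/2$. If $N$ is odd, take $(p,q)=(N-1,N+1)$ and
$b=q/2$, which gives $(N^2-1)/2$. If $N$ is even, take $b=1$ and let $(p,q)$ be
whichever of $(N,N/2+1)$ and $(N+2,N/2)$ has $q$ odd. This gives $N^2/2+N$.
These numbers are at least $3N-3$ when $N\geq4$. For $N=3$ take $(p,q)=(2,3)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Example~\ref{example} provides an infinite order element with
$\tau\leq1/R_n$. It remains to prove the lower bound. Suppose that $\phi$ has
infinite order and that $\tau=\tau(\phi)<1/R_n$. Since $x+y/2\leq N$ implies
$xy\leq N^2/2$, Lemma~\ref{arith} shows that \emph{neither} of the following
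can hold:
\begin{align}
&1/\tau\leq 3N-3\,; \label{linear}\\
&1/\tau\leq xy\ \text{ for positive integers $x,y$ with }x+y/2\leq N\,.
\label{quad}
\end{align}
We obtain a contradiction according to the growth of $\phi$.

\medskip
{\bf Case 1.} Let $\phi$ grow exponentially. By \cite[Section 5]{bh} it has a
relative train track representative with an exponential stratum whose growth
rate $\lambda>1$ is the Perron--Frobenius eigenvalue of an irreducible
nonnegative integer matrix with at most $3N$ rows. We claim that
$\lambda^{3N-1/2}\geq2$.

Suppose that the directed graph of this matrix has a simple cycle of length
$k<3N$. As $\lambda>1$, some vertex of the cycle has another outgoing edge,
which begins a simple cycle of length $l\leq3N$. Counting concatenations of the
two cycles gives
$1\geq\lambda^{-k}+\lambda^{-l}\geq2\lambda^{-(k+l)/2}$, as required. Otherwise
the graph is a cycle of length $3N$ with multiple edges, so $\lambda^{3N}$ is
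an integer. The claim follows unless this integer is $2$. In that case the
transition matrix of the stratum has all roots of the irreducible polynomial
$x^{3N}-2$ as eigenvalues, so its period is at least $3N$. Then $\phi$ has at
least $3N$ attracting laminations, whereas there are at most $(3n-2)/4$
\cite{lev}. This proves the claim.

Let $\gamma=(1+\sqrt5)/2$. By induction, after $m$ Nielsen moves from $X$ the
longest basis element has length at most $\gamma^{m+1}$, and the others have
length at most $\gamma^m$. Some conjugacy class grows under $\phi$ at rate at
least $\lambda$, so $\tau\geq\log\lambda/\log\gamma$. As $\log_2\gamma<0.7$ and
$N\geq3$,
\[ 1/\tau\leq0.7\,(3N-1/2)\leq3N-3\,, \]
which is \eqref{linear}.

\medskip
{\bf Case 2.} Let $\phi$ grow polynomially, and let $M$ be its mapping torus.
We consider subgroups $P\leq M$ for which $h(P)\neq0$ and $F_P=P\cap F$ is a
free factor of $F$, possibly trivial. Put
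\[ j(P)=[\mathbb Z:h(P)]\,,\qquad \rho(P)=j(P)(\rank F_P-1)\,, \]
so that $\rho(M)=N$. A \emph{splitting} of $P$ is an action without inversions
on a nontrivial simplicial tree, on which $F_P$ acts minimally with trivial
edge stabilizers. There are finitely many $F_P$-orbits of vertices and edges,
so their stabilizers $P_v$ and $P_e$ are again subgroups of the kind
considered. Each $P_e$ is infinite cyclic. We call $j(P_e)$ the \emph{height}
of $e$, and we always choose the generator of $P_e$ of positive height. A
vertex $v$ is \emph{trivial} or \emph{cyclic} if $F_{P_v}$ is trivial or
infinite cyclic. It is \emph{twisted} if the stabilizers of some two edges at
$v$ intersect trivially. We use three facts about a splitting of $P$.

First, the $P$-orbit of $v$ consists of $j(P_v)/j(P)$ orbits of $F_P$, and
similarly for edges. So the Euler characteristic gives
\begin{equation}\label{euler}
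\rho(P)=\sum_v\rho(P_v)+\sum_e j(P_e)\,,
\end{equation}
with sums over $P$-orbits. Share each edge term equally between its two ends.
Trivial vertices have valence at least $2$, so every vertex then has a
nonnegative total. Hence for every $v$
\begin{equation}\label{half}
\rho(P)\geq\rho(P_v)+\tfrac12\sum_{e\ni v}j(P_e)\,,
\end{equation}
with the sum over $P_v$-orbits of edges at $v$. If $v$ is trivial and there is
only one such orbit, then $-\rho(P_v)=j(P_v)$ is a proper divisor of $j(P_e)$.

Second, for an edge $e$ at $v$, let $\Xi(v,e)\subseteq\partial F$ be the set of
limit points of those $g\in F_P$ for which $e$ separates $v$ from $gv$. It is
compact and $P_e$-invariant. Refining the tree to one on which $F_P$ acts
freely, we see that it is nonempty and disjoint from $\partial F_{P_v}$.

Third, suppose that $P_v$ has a splitting in which the stabilizer of each edge
at $v$ fixes a vertex. Then we can \emph{blow up} the orbit of $v$ to copies of
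that splitting, and obtain a new splitting of $P$.

Now define $M=P^0>P^1>\dots>P^k$ as follows. Given $P^i$ with infinite image in
$Out(F_{P^i})$, choose a splitting $T^i$ of $P^i$ with one orbit of edges. It
exists by Theorem~\ref{cited}(3), after subdividing and collapsing. If some
vertex stabilizer $P'$ has infinite image in $Out(F_{P'})$, put $P^{i+1}=P'$.
Otherwise stop. The ranks decrease, so the process ends. By \eqref{half},
$\rho(P^i)\leq N$ for all $i$.

\medskip
\emph{Step 1. The group $P=P^k$ has a splitting with a twisted cyclic vertex.}

If $T^k$ had no twisted vertex, all its edge stabilizers would be
commensurable. Conjugation preserves height and $F_P$ is finitely generated, so
a nontrivial element of an edge stabilizer would then centralize $F_P$. This is
impossible, since $P$ has infinite image in $Out(F_P)$. So there is a twisted
vertex $v$. It is not trivial, because trivial vertices have cyclic
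stabilizers. We may therefore assume that $V=F_{P_v}$ has rank at least $2$.

Let $G$ be the image of $P_v$ in $Aut(V)$. Then $G/V$ is finite cyclic. The
kernel $Z$ of $P_v\to G$ meets $F$ trivially and is infinite cyclic. As $v$ is
twisted, some edge $e$ at $v$ has stabilizer $\langle s\rangle$ with
$\langle s\rangle\cap Z=1$. Let $K=h(s)$. The image $t\in G$ of $s$ has
infinite order, and rotates some $c\in V$ with order $p$. For $u=|G/V|$ we have
$s^u=c^dz$ with $z\in Z$ and $|d|/u\geq1/p$. Now $z$ fixes $\partial V$
pointwise and $s$ preserves $\Xi(v,e)$, so Lemma~\ref{twist} gives
\[ 1/\tau\leq pK/D(c)\,. \]
Put $\rho=\rho(P_v)$. By \eqref{euler} there are two possibilities:
\begin{enumerate}
\item[(i)] the other end of $e$ is not trivial, and $N\geq\rho+K$;
\item[(ii)] it is trivial, the edges at $v$ form one $P_v$-orbit, and
$N\geq\rho+K-b$ for a proper divisor $b$ of $K$.
\end{enumerate}
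In both, $N\geq\rho+K/2$, and $N\geq\rho+2K/3$ if $K$ is odd. Note also that if
$j(P_v)=1$, then the image of $t$ in $G/V$ is the $K$th power of a generator.

Suppose that $c$ is not primitive in $V$. If $p\leq\rho D(c)$, then
$1/\tau\leq\rho K$, which is \eqref{quad}. So Lemma~\ref{nonprim} forces
$\rho=1$ and $p\in\{4,6\}$. Then $\rank V=2$ and $j(P_v)=1$. The square of a
torsion element of $GL_2(\mathbb Z)$ has order at most $3$, so $K$ is odd.
Hence $1/\tau\leq2K\leq3(N-1)$, which is \eqref{linear}.

So $c$ is primitive. We have $1/\tau\leq pK$, and $\rank V-1\geq p/2$ by
Lemma~\ref{prim}. Either (i) or $\rho\geq p$ would give \eqref{quad}. Therefore
(ii) holds, $\rho<p$ and $j(P_v)=1$. In alternative (b) of Lemma~\ref{prim} we
have $\rho=p-1$ and $\gcd(K,2p)=2$ with $p$ odd, so $pK=\lcm(p,K)$. If
$N=(p-1)+(K-b)$, this is at most $R_n$. If not, $N\geq p+K/2$ and we get
\eqref{quad}. Both are contradictions.

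Thus $G=C*\Lambda$ as in alternative (a). The Bass--Serre tree of this free
product is a splitting of $P_v$ in which every edge has stabilizer $Z$. The
vertex corresponding to $C$ is cyclic and is fixed by $s$. Blow up $v$,
attaching $e$ to this vertex. It becomes twisted, because
$\langle s\rangle\cap Z=1$. This completes Step 1.

\medskip
From now on, let $i$ be least such that $P=P^i$ has a splitting $T$ with a
twisted cyclic vertex $v$. Write $F_{P_v}=\langle c\rangle$. Subdivide the
edges and collapse those which miss the orbit of $v$. Then every edge of $T$
has exactly one end in that orbit.

\medskip
\emph{Step 2. The group $P_v$ is abelian and $T$ has two orbits of edges. Their
other ends are trivial vertices in different orbits. If $p$ and $q$ are their
heights, then $1/\tau\leq\lcm(p,q)$ and $\rho(P)=(p-a)+(q-b)$ for proper
divisors $a$ of $p$ and $b$ of $q$.}

Write $P_v=\langle c,g\rangle$, and suppose that $g$ inverts $c$. For odd $l$
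the square of $c^dg^l$ is $g^{2l}$. As $v$ is twisted, the stabilizer of some
edge at $v$ must then be generated by $s=c^dg^l$ with $l$ even and $d\neq0$.
The element $gsg^{-1}=c^{-2d}s$ fixes another edge at $v$. Apply
Lemma~\ref{twist} with the sets $\Xi$ of these two edges. Together with
\eqref{half} it gives $1/\tau\leq h(s)/2\leq N$, and hence \eqref{linear}. So
$P_v$ is abelian.

Suppose that two edges at $v$, of heights $K_1$ and $K_2$, have stabilizers
which intersect trivially. Their elements of height $\lcm(K_1,K_2)$ differ by a
nontrivial power of $c$, so Lemma~\ref{twist} gives
$1/\tau\leq\lcm(K_1,K_2)$. Edges at $v$ in the same orbit have the same
stabilizer, so there are at least two orbits. If there are three or more, then
one of the stabilizers, of height $K_1$ say, meets trivially those of two other
orbits, of heights $K_2\leq K_3$. Then $1/\tau\leq K_1K_2$, and
$K_1/2+K_2\leq N$ by \eqref{half}. This is \eqref{quad}.

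So there are exactly two orbits, of heights $p$ and $q$, and
$1/\tau\leq\lcm(p,q)$. If the other end of the first is not trivial, then
\eqref{euler} gives $N\geq p+q/2$, and hence \eqref{quad}. The same applies to
the second. If both other ends lie in one orbit of trivial vertices, then
$\rho(P)=p+q-a$ for a common divisor $a$ of $p$ and $q$. Either $a\leq q/2$ and
we get \eqref{quad} again, or $a=q$ and $1/\tau\leq p\leq N$, which gives
\eqref{linear}. The formula for $\rho(P)$ now follows from \eqref{euler}.

\medskip
\emph{Step 3. The contradiction.}

If $i=0$, then $\rho(P)=N$ and Step 2 gives $1/\tau\leq R_n$. So $i>0$, and $P$
is the stabilizer of a vertex $u$ of $T^{i-1}$. By the choice of $i$ we cannot
blow up $u$ to $T$. Hence some edge $e$ of $T^{i-1}$ at $u$ has stabilizer
$\langle s\rangle$ with $s$ hyperbolic on $T$. Let $K=h(s)$. By \eqref{half},
\begin{equation}\label{three}
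N\geq\rho(P)+K/2\geq(p+q+K)/2\,.
\end{equation}

Suppose first that all edges of the axis of $s$ in $T$ lie in one orbit, say
the one of height $p$. The vertex stabilizers of $T$ are abelian, so these
edges all have the same stabilizer $\langle z\rangle$. Then $s$ commutes with
$z$, and $c'=s^pz^{-K}\in F_P$ is hyperbolic on $T$. The element $z$
centralizes the stabilizer in $F_P$ of a cyclic vertex on the axis, so it fixes
a point of $\partial F$ other than $(c')^{\pm}$. The element $s$ preserves
$\Xi(u,e)$, which misses $\partial F_P$. Lemma~\ref{twist}, applied to $c'$,
gives $1/\tau\leq pK$. So $1/\tau\leq p\min\{q,K\}$, and by \eqref{three} this
is \eqref{quad}.

Therefore the axis contains a \emph{turn} $\theta$, that is, an unordered pair
of adjacent edges, whose edges lie in different orbits. By Step 2 their common
vertex is in the orbit of $v$, and the stabilizer of $\theta$ in $P$ is
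trivial. Comparing heights, we see that the turns $s^l\theta$,
$l\in\mathbb Z$, lie in distinct $F_P$-orbits.

Put $F'=F_{P^{i-1}}$. Regard $T^{i-1}$ as an $F'$-tree only, and blow up the
$F'$-orbit of $u$ to copies of $T$. Let $o\in T$ be the vertex to which $e$ is
attached. By adding loops to the quotient for a complement of $F'$, extend this
to an $F$-tree $U$ with trivial edge stabilizers. Distinct translates of $T$ in
$U$ are disjoint, and $T$ has stabilizer $F_P$. So the turns $s^l\theta$ lie in
distinct $F$-orbits.

Choose $g\in F'$ so that $e$ separates $u$ from $gu$, and let
$w=c\cdot gcg^{-1}$. The element $s^lws^{-l}\in F$ is a product of two
nontrivial elements which fix vertices of $U$. One of these vertices is
$s^lv\in T$, and the other lies beyond $e$. So the axis of $s^lws^{-l}$
contains $[s^lv,o]$. It therefore contains turns from at least $l-O(1)$
different $F$-orbits.

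For $x\in F$, let $\Theta(x)=\Theta(x^{-1})$ be the set of $F$-orbits of turns
in $[o,xo]$. The set $\Theta(xy)$ has at most one element outside
$\Theta(x)\cup\Theta(y)$. Hence a Nielsen move increases the size of
$\bigcup_{x\in\mathcal B}\Theta(x)$ by at most one. At most $\|\phi^{Kl}\|$
moves lead from $X$ to a basis in which a conjugate $w'$ of $s^lws^{-l}$ is a
word of length independent of $l$. So $\Theta((w')^2)$ has at most
$\|\phi^{Kl}\|+O(1)$ elements, and it contains the orbit of every turn on the
axis of $w'$. It follows that $\|\phi^{Kl}\|\geq l-O(1)$. Thus
$1/\tau\leq K\leq2N\leq3N-3$, which is \eqref{linear}. This last contradiction
proves Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{asym}]
Let $p,q$ satisfy \eqref{adm}. If they have a common factor, then
$\lcm(p,q)\leq pq/2\leq N^2/2$. Otherwise one of them, say $q$, is odd. Then
$p/2+2q/3\leq N$, so $pq\leq3N^2/4$. Thus $R_n\leq3N^2/4$, and the first
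assertion follows from $\|\phi^k\|\geq k\,\tau(\phi)$.

Conversely, take $a=N-2b$, $p=2a$ and $q=3b$, so that
$pq=\frac34N^2-12(b-N/4)^2$. The numbers $p$ and $q$ are coprime provided that
$b$ avoids one particular residue modulo each of the $\omega$ primes dividing
$6N$. By inclusion and exclusion, any $4^\omega+1$ consecutive integers contain
such a $b$. Since $4^\omega=N^{o(1)}$, we get $R_n\geq\frac34N^2-N^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{roots}]
If $\phi^k$ is a partial conjugation, then $k/R_n\leq\tau(\phi^k)\leq1$ by
Theorem~\ref{main} and Lemma~\ref{partial}. Example~\ref{example} attains
$k=R_n$.
\end{proof}

We end with the two remaining ranks, where Lemma~\ref{twist} and the inequality
$\tau\geq\log\lambda/\log\gamma$ are still valid. An infinite order element of
$Out(F_2)=GL_2(\mathbb Z)$ either has spectral radius at least $\gamma$, or has
square conjugate to a nonzero even power of a transvection. So
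$\varepsilon_2=1$. For $n=3$, each of the upper bounds for $1/\tau$ obtained in
Cases 1 and 2, namely $0.7(3N-1/2)$, $3N-3$, $2N$, $N^2/2$ and $R_3$, is at
most $4$. On the other hand, a transvection of $F_3$ has a square root
\cite{ms}. Hence $1/4\leq\varepsilon_3\leq1/2$.

\end{document}
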